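\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,times,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\par\smallskip\noindent\emph{Proof.}}{\hfill$\square$\par\medskip}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}\def\bA{{\mathbb A}}\def\G{{\mathbb G}}
\def\cD{{\mathscr D}}\def\cM{{\mathscr M}}\def\cH{{\mathscr H}}
\def\cK{{\mathscr K}}\def\cX{{\mathscr X}}\def\cY{{\mathscr Y}}
\def\O{{\mathscr O}}
\def\reg{{\mathrm{reg}}}\def\NS{{\mathrm{NS}}}\def\NF{{\mathrm{NF}}}
\def\Div{{\mathrm{Div}}}\def\Hom{{\mathrm{Hom}}}\def\Ext{{\mathrm{Ext}}}
\def\MHS{{\mathrm{MHS}}}\def\Gr{{\mathrm{Gr}}}
\def\Ker{{\mathrm{Ker}}\,}\def\Im{{\mathrm{Im}}\,}
\def\lra{\longrightarrow}\def\ot{\otimes}
\def\wt#1{\widetilde{#1}}\def\ol#1{\overline{#1}}

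\begin{document}
\title{Surjectivity of the real regulator on $K_1$\\ of fibered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth projective surface over $\C$. We study the real regulator
\[
\reg_\R:H^3_\cM(X,\Q(2))\lra H^{1,1}(X,\R)
\]
on the weight two part of $K_1(X)$. Write $\delta(X)$ for the codimension of
the real span of its image. Beilinson's {\it Hodge-$\cD$-conjecture} for $X$
is the statement $\delta(X)=0$ (\cite{B}, \cite{J}). Products of constants
and divisors account for $\NS(X)\ot\R$. An element whose real regulator lies
outside this subspace is called {\it regulator indecomposable}.

Chen and Lewis proved the conjecture for general K3 and abelian surfaces
\cite{CL3}. It fails for very general surfaces of degree $\geq5$ in $\P^3$
(\cite{MS}, \cite{CL1}) and for products of very general curves of genus
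$\geq2$ (\cite{CL2}), but it is still expected over $\ol\Q$.
On a fibered surface, loops in the singular fibers give natural elements of
$K_1$. Chen, Doran, Kerr and Lewis proved that such an element is regulator
indecomposable on a family of elliptic K3 surfaces \cite{CDKL}.
Asakura found a formula for these regulators on elliptic surfaces, and deduced
that a nodal fiber of
\begin{equation}\label{asakura}
3y^2+x^3+(3x+4t^l)^2=0
\end{equation}
gives a regulator indecomposable element when $l>1$ is prime to $6$
(\cite{A1} Thm.~4.4, Cor.~5.3). He extended the formula to fibers of higher
genus in \cite{A2}. Further non-vanishing theorems are in \cite{A3} and, for
hypergeometric fibrations, in Asakura--Otsubo \cite{AO}.

\medskip

We strengthen non-vanishing to surjectivity, for fibers of arbitrary genus
and without any genericity assumption, and we show that the range in which we
do so is optimal.

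A {\it fibration} is a surjective morphism $f:X\to C$ with connected fibers
onto a smooth curve. Let $g$ be the genus of $C$ and $h$ that of a smooth
fiber. Let $\NF(X)\subset H^{1,1}(X,\R)$ be the span of the components of the
fibers and of one fixed divisor of positive degree on the fibers.
Let $D$ be a {\it semistable} fiber, that is, a reduced fiber with only nodes.
Let $\wt D$ be its normalization and $x',x''\in\wt D$ the points over a node
$x$. Denote by $\Lambda(D)$ the group of divisors
\[
\gamma=\sum_x n_x(x'-x'')
\]
which have degree zero on each component of $\wt D$. This is the first
homology group of the dual graph. We say that $D$ is {\it of torsion type} if
every $\gamma\in\Lambda(D)$ is torsion in $\mathrm{Pic}(\wt D)$. Each $\gamma$
then gives an element $\xi_\gamma\in H^3_\cM(X,\Q(2))$ (\S\ref{cycle-sect}).
Smooth fibers, semistable fibers whose dual graph is a tree, and semistable
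fibers with rational components are of torsion type.

\begin{thm}\label{main}
Let $f:X\to C$ be a fibration, and $\Sigma\subset C$ a set of $m$ points
outside which all fibers are of torsion type. The fibers over $\Sigma$ are
arbitrary. If $m=0$, assume that the irregularity $q(X)$ equals $g$.
\begin{enumerate}
\item[{\rm(1)}] The span of $\NF(X)$ and of the classes $\reg_\R(\xi_\gamma)$
coming from the fibers over $C-\Sigma$ has codimension at most
\[
2h\cdot\max(0,\,2g-2+m)
\]
in $H^{1,1}(X,\R)$. In particular, the Hodge-$\cD$-conjecture holds for $X$ if
$C-\Sigma$ is $\P^1$, $\bA^1$, $\G_m$ or an elliptic curve.
\item[{\rm(2)}] For every other pair $(g,m)$, that is, whenever $2g-2+m>0$,
there is such a fibration for which the Hodge-$\cD$-conjecture is false.
\end{enumerate}
\end{thm}

Thus, for every $l$, the nodal fibers of \eqref{asakura} span the whole of
$H^{1,1}(X,\R)/\NF(X)$. The theorem also applies to surfaces of general type,
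among them the Fermat surfaces and families of double planes
(\S\ref{example-sect}). If $f$ is defined over $\ol\Q$, the elements
$\xi_\gamma$ can be chosen over $\ol\Q$. We prove nothing about their relation
to $L$-values.

On an elliptic surface, a fiber is of torsion type unless it is additive.
Here some additive fibers can be allowed, and we determine how many.

\begin{thm}\label{ell}
Consider relatively minimal elliptic surfaces $X\to C$ with a section. Put
$\chi=\chi(\O_X)$ and let $a$ be the number of additive fibers, so that
$a\leq6\chi$.
\begin{enumerate}
\item[{\rm(1)}] One has $\delta(X)\leq2\max(0,\,a-\chi-1+2g)$.
\item[{\rm(2)}] Let $g=0$. For all $\chi\geq3$ and $\chi+2\leq a\leq6\chi$
there is a surface with these invariants and $\delta(X)=2(a-\chi-1)$. It can
be chosen non-isotrivial if $a<2\chi$.
\item[{\rm(3)}] For every $g$ there are non-isotrivial surfaces with
$a=\chi+2-2g$ and $\delta(X)>0$. If $g\geq2$, one of them has only semistable
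fibers.
\end{enumerate}
\end{thm}
The first counterexample in (2) is
$y^2=t(t-1)(t-u)(t-v)\,x(x-1)(x-t)$, with $u,v$ algebraically independent
over $\Q$. It has $p_g=2$.

\medskip

We do not evaluate any period integral. To a real $(1,1)$-class which is
orthogonal to all the regulators we attach a multivalued real section $s$ of
the Gauss-Manin bundle. For a divisor class, $s$ is essentially the Betti map
of its normal function (cf.\ \cite{ACZ}). Orthogonality to the regulators
makes the derivative of $s$ bounded at the semistable fibers. The key point is
an integral identity of Bochner type for this derivative, taken in a flat
coordinate on $C$, which forces it to vanish.
Thm.~\ref{ell} (1) uses instead the count of local indices made by Ulmer and
Urz\'ua for sections of elliptic surfaces \cite{UU}. The counterexamples use
the spreading method of Nori and M\"uller-Stach (\cite{N}, \cite{MS}), and the
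idea of Chen and Lewis of working in a pencil which has no extra Hodge classes
\cite{CL1}.

\medskip

In \S\ref{reg-sect} we recall the regulator and the elements $\xi_\gamma$.
The section $s$ is constructed and estimated in \S\ref{prim-sect}.
The upper bounds are proven in \S\ref{surj-sect}, and the counterexamples are
given in \S\ref{counter-sect}. Applications are collected in
\S\ref{example-sect}.

\section{Real regulator of cycles on a semistable fiber}\label{reg-sect}
\subsection{The regulator}
An element of $H^3_\cM(X,\Q(2))$ is a rational multiple of a finite sum
$\xi=\sum[r_i,D_i]$. Here $r_i$ is a nonzero rational function on an
irreducible curve $D_i\subset X$, and $\sum\Div(r_i)=0$ on $X$.
We omit the Tate twist and normalize the real regulator so that
\begin{equation}\label{reg}
\int_X\reg_\R(\xi)\wedge\omega=\sum_i\int_{D_i}\log|r_i|\,\omega
\end{equation}
for every smooth closed real $(1,1)$-form $\omega$ (\cite{B}, \cite{J}).
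We use the same letter for $\omega$ and its class.

The regulator commutes with pull-back and push-forward. A blow-up adds only a
divisor class to $H^{1,1}$, and push-forward by a surjective morphism of
surfaces is surjective on $H^{1,1}$. Therefore
\begin{equation}\label{dominant}
\delta(X)\leq\delta(X')\quad
\mbox{if there is a dominant rational map }X'\dashrightarrow X.
\end{equation}

\subsection{The elements $\xi_\gamma$}\label{cycle-sect}
Let $D=\sum D_i$ be a fiber of torsion type and $\gamma\in\Lambda(D)$. Choose
$N>0$ and functions $r_i$ on the components of $\wt D$ with
$N\gamma=\sum\Div(r_i)$. Since $\gamma$ pushes forward to zero on $X$, we
obtain an element
\[
\xi_\gamma:=\frac1N\sum_i[r_i,D_i]\in H^3_\cM(X,\Q(2)).
\]
Its real regulator is independent of the choices modulo $\NF(X)$.

Let $\NF(X)^\perp$ be the orthogonal complement of $\NF(X)$ in
$H^{1,1}(X,\R)$, and put $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$.
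If $\omega\in\NF(X)^\perp$, then $\omega|_{\wt D}=dd^c\phi$ for a smooth real
function $\phi$ on $\wt D$. By \eqref{reg} and the Poincar\'e-Lelong formula,
\begin{equation}\label{potential}
\int_X\reg_\R(\xi_\gamma)\wedge\omega
=\phi(\gamma):=\sum_x n_x(\phi(x')-\phi(x'')).
\end{equation}

\section{Real $(1,1)$-classes and their local primitives}\label{prim-sect}
\subsection{Notations}
We fix a fibration $f:X\to C$.
\begin{itemize}
\item $S\subset C$ is a nonempty Zariski open set over which $f$ is smooth.
\item $\cH$ is the flat bundle on $S$ with fibers $H^1(X_t,\C)$. Its
connection is $\nabla$, and $Q$ is the alternating cup-product form.
\item $F\subset\cH$ is the holomorphic subbundle with fibers $H^{1,0}(X_t)$.
One has $Q(F,F)=0$. The quotient $\cH/F$ is the restriction of $R^1f_*\O_X$,
which is locally free of rank $h$ on $C$ (\cite{BHPV} III \S11).
\item $\|\cdot\|$ is the Hodge norm. Thus $\|x\|^2=iQ(x,\bar x)$ for $x\in F$,
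and $|Q(x,y)|\leq\|x\|\|y\|$ for all $x,y$.
\item For a local coordinate $t$, we write $\theta_t:F\to\cH/F$ for the linear
map induced by $\nabla_t:=\nabla_{\partial/\partial t}$.
\end{itemize}

\subsection{Primitives}
Let $\omega\in\NF(X)^\perp$ and $p\in C$. Take a small disc $\Delta$ with a
coordinate $t$ centered at $p$, such that $\Delta^*=\Delta-\{p\}\subset S$.
Then $X_\Delta=f^{-1}(\Delta)$ retracts onto $D=f^{-1}(p)$. As $\omega$ has
integral zero on each component of $D$, we can write $\omega=d\beta$ with a
real $1$-form $\beta$ on $X_\Delta$. Since $\omega$ has type $(1,1)$, the form
$\beta^{0,1}$ is $\bar\partial$-closed. We call its Dolbeault class
\[
\nu\in M_p:=H^1(X_\Delta,\O)=\Gamma(\Delta,R^1f_*\O_X)
\]
a {\it primitive} of $\omega$ at $p$.

The primitives form a coset of the image $M_{p,\R}$ of $H^1(X_\Delta,\R)$ in
$M_p$. Replacing $(\omega,\beta)$ with $(\omega+dd^c\Phi,\beta+d^c\Phi)$ does
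not change $\nu$. Hence this coset depends only on the class of $\omega$, and
the dependence is $\R$-linear.

Over $\Delta\cap S$ there is a unique real section $s$ of $\cH$ with
$s\equiv\nu$ mod $F$. Another primitive changes $s$ by a flat section.
Therefore
\[
\alpha:=\nabla s
\]
is a globally defined real analytic $\cH$-valued $1$-form on $S$.
Since $\nu$ is holomorphic,
\begin{equation}\label{holo}
\nabla_{\bar t}\,s\in F.
\end{equation}

\begin{lem}\label{inj}
If $\alpha=0$, then the class $\omega$ is zero.
\end{lem}
\begin{pf}
The section $s$ is flat on $\Delta^*$. By the local invariant cycle theorem
(\cite{BBD} 6.2.9) it comes from $H^1(X_\Delta,\R)$. So some primitive
vanishes on $\Delta^*$, and hence on $\Delta$, because $R^1f_*\O_X$ is locally
free. Then $\beta^{0,1}=\bar\partial\varphi$ for a function $\varphi$, and
$\omega=\partial\bar\partial(\varphi-\bar\varphi)=dd^c\psi_\Delta$ with
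$\psi_\Delta$ real.

Cover $C$ by such discs with distinct centers. The differences
$\psi_\Delta-\psi_{\Delta'}$ are pluriharmonic, hence constant on fibers.
If $\{\rho_\Delta\}$ is a partition of unity on $C$, it follows that
$\omega-dd^c\sum\rho_\Delta\psi_\Delta$ is the pull-back of a $2$-form on $C$.
Thus $\omega$ is a multiple of the class of a fiber. It is orthogonal to a
divisor of positive degree on the fibers, so it is zero.
\end{pf}

The regulator enters only through the next proposition.

\begin{prop}\label{node}
Suppose that $D=f^{-1}(p)$ is of torsion type, and that
$\omega\in\NF(X)^\perp$ is orthogonal to $\reg_\R(\xi_\gamma)$ for all
$\gamma\in\Lambda(D)$. Then $\omega$ has a primitive in $tM_p$.
\end{prop}
\begin{pf}
We first note that a smooth function $\phi$ on $\wt D$ with
$\phi(x')=\phi(x'')$ at every node extends smoothly to $X$. Near a node
$z_1z_2=0$ one takes $\phi(z_1,0)+\phi(0,z_2)-\phi(0,0)$, and the local
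extensions are glued by a partition of unity.

Write $\omega|_{\wt D}=dd^c\phi$. By \eqref{potential}, the cochain
$x\mapsto\phi(x')-\phi(x'')$ on the dual graph vanishes on all cycles, so it
is a coboundary. After adding a constant on each component of $\wt D$, the
function $\phi$ extends to a function $\Phi$ on $X$. Replacing $\omega$ with
$\omega-dd^c\Phi$, we may assume $\omega|_{\wt D}=0$.

Now $\beta|_{\wt D}$ is closed. Its integrals along loops in $D$ define a
class in $H^1(D,\R)=H^1(X_\Delta,\R)$. Subtracting a closed real form from
$\beta$, we make this class zero. Then $\beta|_{\wt D}=d\psi$ with
$\psi(x')=\psi(x'')$ at every node. Extending $\psi$ and subtracting its
differential, we may assume $\beta|_{\wt D}=0$.

Write $\beta^{0,1}=\bar\partial\varphi_j$ on the members of an open covering
of $X_\Delta$. Up to sign, $\nu$ is the class of the \v Cech cocycle
$(\varphi_j-\varphi_k)$. Each $\varphi_j|_D$ is continuous, and holomorphic on
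each branch. Since $D$ has only nodes, it is a section of $\O_D$. Hence $\nu$
maps to zero in $H^1(D,\O_D)$. As $D$ is reduced, $\O_D=\O/t\O$, and therefore
$\nu\in tM_p$.
\end{pf}

\subsection{Estimates}
In the following lemma the fiber over $p$ is arbitrary.
\begin{lem}\label{est}
As $t\to0$, the following hold.
\begin{enumerate}
\item[{\rm(1)}] $\|\theta_t\|=O\bigl(|t|^{-1}|\log|t||^{-1}\bigr)$.
\item[{\rm(2)}] If $\nu\in t^kM_p$ with $k\geq0$, then $\|s\|=O(|t|^k)$ and
$\|\nabla_{\bar t}\,s\|=O(|t|^{k-1})$.
\end{enumerate}
\end{lem}
\begin{pf}
Consider a disc $|z-z_0|<r$ with a holomorphic map to $\Delta^*$. A flat real
symplectic frame identifies $\cH$ with $\C^h\oplus\C^h$, and the projection to
$\cH/F$ with
\begin{equation}\label{frame}
(x_1,x_2)\longmapsto x_1+\tau x_2,
\end{equation}
where $\tau$ is a holomorphic map to the Siegel upper half space. Choose the
frame so that $\tau(z_0)=i$. By the Schwarz lemma for
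$(\tau-i)(\tau+i)^{-1}$, the values of $\tau$ on $|z-z_0|\leq r/2$ lie in a
compact set depending only on $h$. On this smaller disc the Hodge norm is
therefore uniformly comparable with the Euclidean norm.

Write $s=(x_1,x_2)$. Then $v=x_1+\tau x_2$ is holomorphic, and
$x_2=(\Im\tau)^{-1}\Im v$, $x_1=v-\tau x_2$. Cauchy's estimates for $\tau$ and
$v$ give
\[
\|\theta_z(z_0)\|\leq\frac{c}{r},\qquad
\|\nabla_{\bar z}\,s(z_0)\|\leq\frac cr\sup_{|z-z_0|<r}\|s\|,
\]
where $c$ depends only on $h$. Taking $z=\log t$ and
$r=\frac12|\log|t_0||$, we obtain (1) at the point $t_0$.

For (2), write $\nu=t^k\nu_1$ and represent $\nu_1$ by a smooth $(0,1)$-form
$\beta_1$ on $X_\Delta$. Fix a K\"ahler metric on $X$. A harmonic form has the
least $L^2$-norm in its Dolbeault class, so $\|\nu_1(t)\|$ is at most the
$L^2$-norm of $\beta_1|_{X_t}$. This is bounded as $t\to0$, since all fibers
have the same area. Hence $\|s\|=\sqrt2\,\|\nu\|=O(|t|^k)$. The estimate for
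the derivative follows by taking $z=t$ and $r=|t_0|/2$.
\end{pf}

\section{Surjectivity of the regulator}\label{surj-sect}
\subsection{An integral identity}
\begin{prop}\label{vanish}
Let $Z=\sum k_p\,p$ be a divisor of degree $2g-2$ on $C$ with all
$k_p\geq-1$. Assume either that some $k_p$ equals $-1$, or that $Z$ is a
canonical divisor and $q(X)=g$. If $\omega\in\NF(X)^\perp$ has a primitive in
$t^{k_p+1}M_p$ at every $p\in C$, then $\omega=0$.
\end{prop}
\begin{pf}
The line bundle $K_C(-Z)$ has degree zero, so it has a flat unitary structure.
Its local flat sections of norm one are meromorphic $1$-forms $\eta$ with
divisor $Z$, unique up to constants of absolute value one. If $Z$ is
canonical, we take a global $\eta$.

Remove the support of $Z$ from $S$, and write $\eta=dw$ locally on $S$. We
denote $\nabla_w$ and $\nabla_{\bar w}$ by subscripts. Put
\[
e:=s_{\bar w},\qquad\mbox{so that}\quad\alpha=\bar e\,dw+e\,d\bar w.
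\]
The section $e$ is determined up to a constant of absolute value one. Near $p$
one has $|\eta/dt|\asymp|t|^{k_p}$. Hence Lem.~\ref{est} (2) shows that
{\it $\|e\|$ is bounded on $S$}. Moreover
\begin{equation}\label{three}
e\in F,\qquad e_{\bar w}\in F,\qquad e_w=\ol{e_w}.
\end{equation}
The first property is \eqref{holo}. The second holds because $F$ is a
holomorphic subbundle. The third holds because $4e_w$ is the Laplacian of the
real section $s$.

\medskip

{\it Step 1: $e_{\bar w}=0$.} The $1$-form
\[
\Psi:=Q(e,\nabla\bar e)=Q(e,\ol{e_{\bar w}})\,dw+Q(e,e_w)\,d\bar w
\]
is globally defined on $S$. Since $\nabla$ is flat and $Q$ is alternating,
\eqref{three} gives
\begin{equation}\label{bochner}
d\Psi=\bigl(Q(e_w,\ol{e_w})-Q(e_{\bar w},\ol{e_{\bar w}})\bigr)
\,dw\wedge d\bar w
=\|e_{\bar w}\|^2\,i\,dw\wedge d\bar w.
\end{equation}
As $Q(F,F)=0$, the value $Q(e,e_w)$ depends only on the class $\theta_we$ of
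$e_w$ modulo $F$. Since $e$ is bounded, we have
\begin{equation}\label{psi}
|\Psi|\leq c\,(\|e_{\bar w}\|+\|\theta_w\|)
\end{equation}
in the metric $|dw|^2$. We take $L^2$-norms on $S$ for the measure
$i\,dw\wedge d\bar w$. The $L^2$-norm of a $1$-form is conformally invariant,
so $\|\theta_w\|_{L^2}$ is finite by Lem.~\ref{est} (1).

Let $\rho_\epsilon$ be the following Lipschitz function. Around each point of
$C-S$ it is $0$ for $|t|\leq\epsilon^2$, and grows to $1$ linearly in
$\log|t|$ for $\epsilon^2\leq|t|\leq\epsilon$. Elsewhere it is $1$. Then
$\|d\rho_\epsilon\|^2_{L^2}=O(1/|\log\epsilon|)$. Put
$I_\epsilon=\|\rho_\epsilon e_{\bar w}\|_{L^2}<\infty$. By \eqref{bochner},
Stokes' theorem and \eqref{psi},
\[
I_\epsilon^2=-2\int_S\rho_\epsilon\,d\rho_\epsilon\wedge\Psi
\leq c'\,\|d\rho_\epsilon\|_{L^2}\bigl(I_\epsilon+\|\theta_w\|_{L^2}\bigr).
\]
Hence $I_\epsilon\to0$ as $\epsilon\to0$, and $e_{\bar w}=0$.

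\medskip

{\it Step 2: $e_w=0$.} The real section $b:=e_w=s_{w\bar w}$ is independent of
the choice of $\eta$, so it is globally defined. By Step 1, $b_{\bar w}=0$.
Being real, $b$ is flat. The global flat sections of $\cH$ form the image of
$H^1(X,\C)$ (\cite{D} 4.1.1). In particular the Hodge component $b^{1,0}$ is
also flat. Differentiating $Q(e,b^{1,0})=0$ with respect to $w$, we get
$Q(\ol{b^{1,0}},b^{1,0})=0$. Therefore $b=0$.

\medskip

{\it Step 3: $e=0$.} We now know that $e$ is flat. Suppose that $k_p=-1$.
On a small punctured disc around $p$ the section $s$ is bounded, and hence so
is $Q(s,e)$. On the other hand
\[
d\,Q(s,e)=Q(\bar e,e)\,dw,
\]
where $Q(\bar e,e)$ is constant. Since $\eta$ has a simple pole at $p$, the
function $w$ is unbounded along a ray ending at $p$. Hence $Q(\bar e,e)=0$ and
$e=0$.

In the remaining case $e$ is a global flat section. The space of these has
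dimension $2(q(X)-g)=0$. Thus $\alpha=0$ in both cases, and we conclude by
Lem.~\ref{inj}.
\end{pf}

\subsection{Proof of Theorem \ref{main} (1)}\label{main-sect}
If $g=0$ and $m<2$, we enlarge $\Sigma$ to a set of two points. So we may
assume $d:=2g-2+m\geq0$. Let $\cK\subset\NF(X)^\perp$ be the subspace
orthogonal to all $\reg_\R(\xi_\gamma)$ coming from fibers over $C-\Sigma$.
The cup-product on $H^{1,1}(X,\R)$ is non-degenerate, so we have to show
$\dim\cK\leq2hd$.

Let $p\notin\Sigma$ and $k\geq0$. By Prop.~\ref{node}, taking primitives gives
an $\R$-linear map
\begin{equation}\label{jet}
\cK\lra(tM_p+M_{p,\R})/(t^{k+1}M_p+M_{p,\R}).
\end{equation}
The target has real dimension at most $2hk$. The kernel consists of the
classes which have a primitive in $t^{k+1}M_p$.

Choose an effective divisor $Z^+=\sum k_p\,p$ of degree $d$ which is disjoint
from $\Sigma$, and which is canonical if $m=0$. The common kernel of the maps
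\eqref{jet} with $k=k_p$ has codimension at most $2hd$ in $\cK$. It is zero by
Prop.~\ref{vanish} for $Z=Z^+-\Sigma$, which imposes no condition at the
points of $\Sigma$. This completes the proof.

\subsection{Proof of Theorem \ref{ell} (1)}
We adapt the index count of \cite{UU} to real classes. Let $\Sigma$ be the set
of points with additive fiber, and define $\cK$ as in \S\ref{main-sect}.
Let $0\neq\omega\in\cK$. Let $\alpha'$ be the image of $\alpha$ in $\cH/F$.
By \eqref{holo} it is a smooth section over $S$ of the line bundle
$K_C\ot R^1f_*\O_X$, which has degree $2g-2-\chi$.

At each $p\in C$ choose a primitive $\nu$, with $\nu\in tM_p$ if
$p\notin\Sigma$. It is not zero. Otherwise $\alpha$ would vanish on $S$ by
real analyticity, contrary to Lem.~\ref{inj}. Let $n_p$ be the order of $\nu$
at $p$.

In a suitable integral frame, a local generator of $f_*\omega_{X/C}$ has
periods $\varpi$ and $\varpi\tau$, where $t^{\kappa}\varpi$ is an invertible
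holomorphic function of a root of $t$. Here $\kappa=0$ if $p\notin\Sigma$, and
$0<\kappa<1$ if $p\in\Sigma$ (\cite{Ko} \S8; see the table in \cite{UU} \S2).
Under \eqref{frame}, $\nu$ corresponds to $v=\varphi/\varpi$, where $\varphi$
is holomorphic of order $n_p$. The form $\alpha'$ corresponds to
$dx_1+\tau\,dx_2=dv-x_2\,d\tau$. Using Lem.~\ref{est} (1), we obtain
\[
\alpha'=\left(\frac{dv}{v}-\frac{\Im v}{v}\cdot\frac{d\tau}{\Im\tau}\right)\ot\nu
=\bigl(n_p+\kappa+o(1)\bigr)\frac{dt}{t}\ot\nu.
\]
In all cases $n_p+\kappa>0$. So $\alpha'$ has no zero on a small punctured
disc around $p$, and its winding number there is $n_p-1$. The sum of the
winding numbers is the degree:
\begin{equation}\label{index}
\sum_{p\in C}(n_p-1)=2g-2-\chi.
\end{equation}

Put $d=\max(0,a-\chi-1+2g)$ and suppose that $\dim\cK>2d$. By \eqref{jet}
there is a nonzero $\omega\in\cK$ for which we can take $n_p\geq2$ at $d$
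given points outside $\Sigma$. The left hand side of \eqref{index} is then at
least $d-a\geq2g-1-\chi$, a contradiction. Hence
$\delta(X)\leq\dim\cK\leq2d$.

\section{Counterexamples beyond the bounds}\label{counter-sect}
In this section we have to control all elements of $H^3_\cM(X,\Q(2))$, and not
only those supported on fibers.

\subsection{A vanishing criterion}\label{crit-sect}
The following lemma is standard.
\begin{lem}\label{crit}
Let $\pi:\cX\to B$ be a smooth projective family of surfaces over a smooth
connected complex variety, and let $H$ be a direct factor of the variation of
Hodge structure $R^2\pi_*\Q$. Assume
\begin{equation}\label{hyp}
H^0(B,H)=0,\qquad\Hom_\MHS(\Q(-2),H^1(B,H))=0.
\end{equation}
Then the $H_b$-component of $\reg_\R(\Xi|_{X_b})$ is zero for all
$\Xi\in H^3_\cM(\cX,\Q(2))$ and $b\in B$.
\end{lem}
\begin{pf}
The $H$-components of the rational regulators of the $\Xi|_{X_b}$ form an
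admissible normal function, that is, an extension of $\Q$ by $H(2)$ as
admissible variations of mixed Hodge structure. The group of these is the
middle term of an exact sequence
\[
\Ext^1_\MHS(\Q,H^0(B,H)(2))\lra\Ext^1_B(\Q,H(2))
\lra\Hom_\MHS(\Q,H^1(B,H)(2))
\]
(\cite{Sa2}; see also \cite{CDKL} \S3.2). Both outer terms vanish.
\end{pf}

We apply it as follows. Let $X$ be a member of a family which is defined over
a subfield $k_0\subset\C$, and suppose that the parameters of $X$ are
algebraically independent over $k_0$. Any $\xi\in H^3_\cM(X,\Q(2))$ is defined
over a finitely generated extension of $k_0$. So it spreads out over a variety
which is smooth over the parameter space, with a complex point $b_0$ giving
back $(X,\xi)$. Cut this variety by general hypersurfaces through $b_0$ and
shrink it. Then $\xi$ extends over a connected complex variety $B\ni b_0$
which is {\it \'etale} over the parameter space. It is thus enough to check
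\eqref{hyp} for every such $B$, and we may replace $B$ with a finite \'etale
covering.

\subsection{Quadratic twists of the Legendre family}
Fix $n\geq1$ and put $T_0=\{0,\infty\}\cup\mu_n$. For an effective divisor
$U=u_1+\cdots+u_{2k}$ on $\P^1$, let $X_U\to\P^1$ be the minimal elliptic
surface
\[
y^2=t(t^n-1)\prod_{i=1}^{2k}(t-u_i)\cdot x(x-1)(x-t^n),
\]
where a factor with $u_i=\infty$ is omitted. Let $V$ be the local system of
the groups $H^1(X_t,\Q)$ on the smooth locus $j:S\hookrightarrow\P^1$, and put
$H_U=H^1(\P^1,j_*V)$. This is the orthogonal complement in $H^2(X_U,\Q)$ of
the zero section and the components of the fibers.

Suppose that the $u_i$ are distinct and lie outside $T_0$. The singular fibers
have type $\mathrm I_{2n}^*$ at $0$ and $\infty$, type $\mathrm I_2^*$ over
$\mu_n$, and type $\mathrm I_0^*$ at the $u_i$. No local monodromy has a
nonzero invariant vector. Hence $H_U=H^1_c(S,V)$, which has dimension $2a-4$,
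and
\begin{equation}\label{inv}
\chi=n+1+k,\quad a=n+2+2k,\quad h^{1,1}(H_U)=2a-4-2(\chi-1)=2k.
\end{equation}

\begin{lem}\label{nohodge}
Let $k\geq0$, and let $u_1,\ldots,u_{2k},u$ be algebraically independent over
$\Q$. Then for every $b\in\P^1(\C)$ there is no nonzero Hodge class in
$H_{U+u+b}$.
\end{lem}
\begin{pf}
There is no nonzero Hodge class in $H_U$, by \eqref{inv} if $k=0$ and by
induction if $k>0$. This settles the case $b=u$.

Suppose that $b\neq u$ and that a nonzero Hodge class exists. It is a divisor
class, so it spreads out along the Zariski closure of $(u,b)$ over the
algebraic closure of $\Q(u_1,\ldots,u_{2k})$. From now on let $(u,v)$ denote
coordinates on $\P^1\times\P^1$. We obtain an irreducible curve
$W\subset\P^1\times\P^1$, other than the diagonal, on which $u$ is not
constant. On a small disc in $W$, centered at a general point, we have a
nonzero flat family of Hodge classes $\lambda\in H_{U+u+v}$.

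For any fixed $v$, the complex local system $u\mapsto H_{U+u+v}\ot\C$ is
{\it irreducible}. Indeed, it is the middle convolution of an irreducible
local system of rank two with the quadratic Kummer sheaf, and this operation
preserves irreducibility (\cite{K} \S\S2.8--2.9). If $v$ is constant on $W$,
the monodromy translates of $\lambda$ are Hodge classes and span $H_{U+u+v}$.
This is impossible, because $p_g(X_{U+u+v})\geq n$.

So $v$ is not constant on $W$. Extend $\lambda$ flatly to a small bidisc in
the $(u,v)$-plane. Put $\Omega=dt\wedge dx/y$. Since
$\chi(\O_{X_{U+u+v}})\geq3$, both $\Omega$ and $(t-v)\Omega$ are holomorphic.
Hence the functions
\[
P=\int_\lambda\Omega,\qquad P_1=\int_\lambda(t-v)\Omega
\]
vanish on $W$. The class $\lambda\in H^1_c(S,V)$ is represented by a compact
cycle over $S$, and $\Omega$ depends on $u,v$ only through the factor
$(t-u)^{-1/2}(t-v)^{-1/2}$. Differentiating under the integral sign, we find
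\begin{gather}
dP_1=(u-v)\,\partial_uP\,du+\tfrac12P\,(du-dv),\label{first}\\
2(u-v)\,\partial_u\partial_vP=\partial_uP-\partial_vP.\label{epd}
\end{gather}
Restricting \eqref{first} to $W$ gives $\partial_uP=0$ on $W$. Since
$P|_W=0$ and $v$ is not constant, also $\partial_vP=0$ on $W$.

Suppose $P\neq0$. Then $P$ vanishes along $W$ to an order $r\geq2$. As $W$ is
neither horizontal nor vertical, the left hand side of \eqref{epd} has order
exactly $r-2$, whereas the right hand side has order at least $r-1$. Therefore
$P=0$. Now fix $v$ and continue analytically in $u$. The class of $\Omega$ is
orthogonal to all monodromy translates of $\lambda$, so it is zero by
irreducibility. This is a contradiction.
\end{pf}

\begin{prop}\label{twist}
If $k\geq1$ and $u_1,\ldots,u_{2k}$ are algebraically independent over $\Q$,
then $\delta(X_U)=2k$.
\end{prop}
\begin{pf}
We change notation and write the divisor as $U+u+v$. We fix $U$ and $u$, and
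regard $v$ as the parameter. Put $T=T_0\cup U\cup\{u\}$. Let $B$ be a
connected curve which is \'etale over the $v$-line $\P^1-T$, and let $H$ be
the variation on $B$ with fibers $H_{U+u+v}$. We may assume that $\sqrt v$ is
a function on $B$, and that the local monodromies of $H$ on the smooth
completion $\jmath:B\hookrightarrow\ol B$ are unipotent. By
\S\ref{crit-sect} and \eqref{inv}, it is enough to prove \eqref{hyp}.

Take a point of $\ol B-B$, lying over $b\in\P^1$. Let $H_{\lim}$ be the limit
mixed Hodge structure there and $N$ the logarithm of the monodromy. We claim
that
\begin{equation}\label{limit}
\Gr^W_2\Ker N\cong H_{U+u+b},\qquad\mbox{and}\quad N\neq0\mbox{ if }b\in T.
\end{equation}
This is clear if $b\notin T$. Let $b\in T$, and put $S_v=\P^1-(T\cup\{v\})$.
The smooth elliptic fibrations over the curves $S_v$ form a family which
includes $v=b$. (If $b=\infty$, replace $t-v$ with $1-t/v$.) Hence there is a
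specialization morphism of mixed Hodge structures (\cite{Sa1})
\[
\mathrm{sp}:H^1_c(S_b,V)\lra\Ker N\subset H_{\lim}.
\]
Let $\ol\Delta$ be a small closed disc around $b$, and let $v$ be close to
$b$. Topologically, $\mathrm{sp}$ is the map
$H^1_c(S_v-\ol\Delta,V)\to H^1_c(S_v,V)$. It is injective, because
$H^0_c(S_v\cap\ol\Delta,V)=0$. By comparing Euler characteristics, its image
has codimension $2$ in $H_{\lim}$. Moreover there is an exact sequence
\[
0\lra(j_*V)_b\lra H^1_c(S_b,V)\lra H_{U+u+b}\lra0.
\]
If $b\in T_0$, the fiber of $X_{U+u+b}$ at $b$ is multiplicative and
$(j_*V)_b=\Q(0)$. Otherwise that fiber is smooth, and $(j_*V)_b$ has rank $2$
and weight $1$. The weight filtration of $H_{\lim}$ is the monodromy
filtration centered at $2$. So in both cases $N$ has rank at least $2$.
Therefore $\mathrm{sp}$ is an isomorphism onto $\Ker N$, and \eqref{limit}
follows.

On $\P^1-T$ the local system $v\mapsto H_{U+u+v}$ is irreducible, as in
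Lem.~\ref{nohodge}. It has infinite monodromy by \eqref{limit}. The vectors
with finite orbit form a proper sub-local system, which must be zero. Hence
$H^0(B,H)=0$.

By \cite{Z} there is an exact sequence of mixed Hodge structures
\[
0\lra H^1(\ol B,\jmath_*H)\lra H^1(B,H)\lra
\bigoplus_{\ol B-B}(H_{\lim}/NH_{\lim})(-1),
\]
whose first term is pure of weight $3$. So a nonzero morphism
$\Q(-2)\to H^1(B,H)$ gives a nonzero morphism
$\Q(-1)\to H_{\lim}/NH_{\lim}$ at some point. By duality we get a nonzero
morphism $\Ker N\to\Q(-1)$. By \eqref{limit} and the polarization, this gives
a nonzero Hodge class in $H_{U+u+b}$, contrary to Lem.~\ref{nohodge}.
\end{pf}

\subsection{Surfaces with $j=0$}\label{iso-sect}
Let $\chi\geq3$ and $2\chi\leq a\leq6\chi$. Choose integers $1\leq k_i\leq5$
with $k_1=1$ and $k_1+\cdots+k_a=6\chi$. Let $t_1,\ldots,t_a$ be algebraically
independent over $\Q$, and put $G(t)=\prod(t-t_i)^{k_i}$. The minimal elliptic
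surface
\[
X:\ y^2=x^3+G(t)
\]
has $\chi(\O_X)=\chi$, and it has exactly $a$ additive fibers.

\begin{prop}\label{iso}
One has $\delta(X)=2(a-\chi-1)$.
\end{prop}
\begin{pf}
Consider the smooth projective curves $E:y_0^2=x_0^3+1$ and $Y:z^6=G(t)$. Let
a generator of $\mu_6$ multiply $(x_0,y_0,z)$ by
$(\zeta^{-2},\zeta^{-3},\zeta)$, where $\zeta=e^{2\pi i/6}$. Then $X$ is
birational to $(E\times Y)/\mu_6$, by $x=z^2x_0$ and $y=z^3y_0$. We denote
eigenspaces by subscripts. The form $\omega_E=dx_0/y_0$ has eigenvalue
$\zeta$. Thus $H:=(H^1(E,\Q)\ot H^1(Y,\Q))^{\mu_6}$ satisfies
\begin{equation}\label{dec}
H\ot\C=\bigl(\ol\omega_E\ot H^1(Y,\C)_\zeta\bigr)\oplus
\bigl(\omega_E\ot H^1(Y,\C)_{\zeta^{-1}}\bigr).
\end{equation}
The space $H^{1,0}(Y)_\zeta$ consists of the forms $zR(t)\,dt/\prod(t-t_i)$,
where $R$ is a polynomial of degree at most $a-\chi-2$. Hence
$h^{1,1}(H)=2(a-\chi-1)$. The rational map $E\times Y\dashrightarrow X$ induces
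a surjection $H^2(X,\Q)\to H$ which is compatible with regulators. In view of
Thm.~\ref{ell} (1), it is enough to show that all regulators on $E\times Y$
have zero $H$-component.

Let $B$ be connected and \'etale over the space of distinct points
$(t_1,\ldots,t_a)$, and let $\cY\to B$ be the family of the curves $Y$. We
claim that the following spaces of regular algebraic forms vanish:
\begin{equation}\label{forms}
\Gamma(\cY,\Omega^2_\cY)_\zeta=0,\qquad
\Gamma(\cY,\Omega^1_\cY)_{\zeta^{\pm1}}=0.
\end{equation}
The vector fields
\[
\partial_t+\sum_i\partial_{t_i},\qquad(t-t_i)\partial_{t_i}\quad(1\leq i\leq a)
\]
form a frame at the generic point of $\P^1\times B$. They are tangent to each
branch divisor $t=t_j$. So they lift to vector fields on $\cY$ which are
regular over $t\neq\infty$ and have at most simple poles over $t=\infty$,
where the covering is unramified.

Contract a regular $r$-form of eigenvalue $\zeta^{\pm1}$ with $r$ of these
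fields, and restrict to a fiber $Y$. The result is a function with the same
eigenvalue, which is regular over $t\neq\infty$ and has poles of order at most
$r$ over $t=\infty$. For the eigenvalue $\zeta$ it lies in $z\,\C[t]$, and $z$
has poles of order $\chi\geq3$. For the eigenvalue $\zeta^{-1}$ it lies in
$z^{-1}\prod(t-t_i)\,\C[t]$, and the generator has poles of order
$a-\chi\geq3$. So the function is zero for $r\leq2$. This proves
\eqref{forms}.

The group $\mu_6$ acts trivially on $H^0(Y)$ and $H^2(Y)$. By the Leray
spectral sequence and \eqref{dec}, $H^r(B,H)\ot\C$ is the direct sum of
$\ol\omega_E\ot H^{r+1}(\cY,\C)_\zeta$ and its complex conjugate. Classes in
$F^rH^r(\cY,\C)$ are represented by regular algebraic $r$-forms, and
$H^1(\cY,\C)=F^1+\ol{F^1}$ (\cite{D} \S3.2). Hence \eqref{forms} gives
$H^0(B,H)=0$. The first component of a rational class in $F^2H^1(B,H)$ lies in
$\ol\omega_E\ot F^2H^2(\cY,\C)_\zeta$, which is zero by \eqref{forms}. The
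second component is the conjugate of the first, so the class is zero. This
proves \eqref{hyp}.
\end{pf}

\subsection{End of the proofs}
{\it Proof of Thm.~\ref{ell} (2).} If $\chi+2\leq a<2\chi$, apply
Prop.~\ref{twist} with $k=a-\chi-1$ and $n=2\chi-a$; see \eqref{inv}. If
$2\chi\leq a\leq6\chi$, apply Prop.~\ref{iso}.

\medskip

\noindent{\it Proof of Thm.~\ref{ell} (3).} Take $k=1$ and
$n\geq\max(1,2g-2)$ in Prop.~\ref{twist}. Let $C\to\P^1$ be the double
covering branched at $2g+2$ of the $n+4$ points with singular fiber, and let
$X\to C$ be the minimal model of the base change. Over a branch point a fiber
$\mathrm I_b^*$ becomes $\mathrm I_{2b}$. Hence $X$ has invariants
\[
\chi=2(n+2)-(2g+2),\qquad a=2(n+4)-2(2g+2)=\chi+2-2g.
\]
By \eqref{dominant}, $\delta(X)\geq2$. If $g\geq2$ and $n=2g-2$, then $a=0$.

\medskip

\noindent{\it Proof of Thm.~\ref{main} (2).} Since $\Sigma$ can be enlarged,
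it is enough to treat $(g,m)=(0,3)$, $(1,1)$ and $(g,0)$ with $g\geq2$. Let
$E$ and $Y$ be as in \S\ref{iso-sect}. For $(0,3)$, take the minimal
resolution of $(E\times Y)/\mu_6$ with its map to $E/\mu_6=\P^1$, which is
smooth outside three points. For $(1,1)$, take $E\times Y\to E$. Both surfaces
have $\delta>0$ by Prop.~\ref{iso} and \eqref{dominant}. For $(g,0)$, take the
semistable elliptic surface just constructed. It has $q=g$, as it is not
isotrivial.

\section{Examples}\label{example-sect}
In each example we apply Thm.~\ref{main} (1) with $C=\P^1$ and
$\Sigma=\{0,\infty\}$.

\subsection{The surfaces $3y^2+x^3+(3x+4t^l)^2=0$}
The singular fibers of \eqref{asakura} over $\G_m$ are the fibers of type
$\mathrm I_1$ at $t\in\mu_l$. They are permuted transitively by the
automorphism $\sigma:t\mapsto e^{2\pi i/l}t$. Let $\xi$ be the element given
by the fiber at $t=1$, as in \cite{A1} \S5.
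\begin{cor}
For every $l\geq1$, the classes $\reg_\R(\sigma^k_*\xi)$ with $0\leq k<l$ span
$H^{1,1}(X,\R)/\NF(X)$.
\end{cor}
In particular, $\reg_\R(\xi)$ has a nonzero component in every nonzero
eigenspace of $\sigma$ on the complexification of this quotient. The theorem
applies in the same way to the fibrations $y^p=x^a(1-x)^b(t^l-x)^{p-b}$ of
\cite{AO}, whose singular fibers over $\G_m$ are semistable with rational
components (loc.\ cit.\ \S3).

\subsection{Fermat surfaces}
\begin{cor}
On the Fermat surface $X:x_0^n+x_1^n=x_2^n+x_3^n$ of any degree $n$, the real
regulators of the cycles supported on lines span $H^{1,1}(X,\R)$.
\end{cor}
\begin{pf}
The pencil of quadrics $x_0x_3=tx_1x_2$ has $4n$ simple base points on $X$.
Blowing them up, we obtain a fibration $X'\to\P^1$. For $t\in\G_m$,
parametrize the quadric by $(txy:y:x:1)$. The fiber is the curve
\[
t^nx^ny^n+y^n-x^n-1=0
\]
in $\P^1\times\P^1$. If $t^n\neq1$, it is the inverse image under
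$(x,y)\mapsto(x^n,y^n)$ of a smooth curve of bidegree $(1,1)$, which meets the
four branch lines transversally and away from their crossings. So the fiber is
smooth. If $t^n=1$, it is $(x^n+1)(y^n-1)=0$, a nodal union of $2n$ lines.

Now apply Thm.~\ref{main} (1), using an exceptional curve as the horizontal
generator of $\NF(X')$, and push forward to $X$. The fibers at $0$ and
$\infty$ consist of plane sections. Hence the image of $\NF(X')$ is spanned by
classes of lines, which are regulators of constants on those lines.
\end{pf}
By \eqref{dominant}, the Hodge-$\cD$-conjecture follows for all Delsarte
surfaces, since they are dominated by Fermat surfaces (\cite{Sh}).

\subsection{Double planes}
Let $T_n$ be the Chebyshev polynomial, defined by
$T_n(\cos\vartheta)=\cos n\vartheta$.
\begin{cor}
For every $n\geq3$ and every $\varphi\in\C[t]$, the Hodge-$\cD$-conjecture
holds for any smooth projective model of
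\[
y^2=T_n(x)+\varphi(t).
\]
\end{cor}
\begin{pf}
Complete the surface over the affine $t$-line as a double covering of
$\P^1\times\bA^1$. The critical values of $T_n$ are $\pm1$, so a fiber is
singular only if $\varphi(t)=\pm1$. The roots of $T_n\pm1$ in $(-1,1)$ are
double, and the only other possible roots are simple roots at $\pm1$. Thus the
singular fibers are nodal with rational components. At a node the total space
has at worst a singularity of type $A_k$, and resolving it inserts a reduced
chain of rational curves. Hence all fibers over $\bA^1$ are of torsion type.
\end{pf}
If $n=\deg\varphi\geq8$ is even and $\varphi$ is general, this is a double
plane of general type.

\end{document}
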